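\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dom}{\mathrm{Dom}}

\title{On the Complexity of the Wilson Monoid\\ of a Design With One Long Block}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Margolis, Rhodes and Silva: if a pairwise balanced design has a single block of size greater than 2 and $d\geq 1$ points outside that block, then its Wilson monoid has Krohn-Rhodes complexity and reverse complexity equal to $d$. The proof works from the definition of complexity. It uses neither Green's relations nor the structure theorems of complexity theory.
\end{abstract}

\section{Introduction}

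The aim of this paper is to prove by elementary means the main theorem of Margolis, Rhodes and Silva on the complexity of Wilson monoids \cite[Theorem 9.20]{MRS}. Consider the pairwise balanced design that has one block $L$ of size $l\geq 3$, has $d\geq 1$ points outside $L$, and has all other blocks of size 2. Its morphisms to itself, in the sense of Wilson \cite{Wilson}, form a monoid $W(l,d)$. The theorem states that both $W(l,d)$ and its opposite have complexity $d$. It appears below as Theorem \ref{main}.

The proof in \cite{MRS} first determines the regular elements of $W(l,d)$, Green's relations on them, and the poset of regular $\mathcal{J}$-classes. An induction on $d$, with a separate argument for $d=1$, then combines this information with three substantial results: the Ideal Theorem, the Reduction Theorem and Tilson's theorem on semigroups with two $\mathcal{J}$-classes (see \cite[Sections 4.9 and 4.15]{RS}). Related monoids of continuous maps have since been studied for graphs \cite{MR}, but we know of no other proof of the theorem.

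The difficulty is in the upper bound. Since $W(l,d)$ has a chain of $d+1$ $\mathcal{J}$-classes containing nontrivial groups, the usual bound by depth is too weak. One has to treat at a single level the permutations of $L$, which occur in the group of units, and a symmetric group of degree $d+1$, which lies lower down. Our idea is to enlarge each point outside $L$ to a full copy of $L$. In the resulting larger monoid these two groups commute and both consist of units, so one semidirect product removes them together. What remains is the union of an aperiodic submonoid and an ideal generated by an idempotent, and an explicit wreath product reduces it to a smaller case. Each step is left-right symmetric, so the reverse complexity requires no further work.

The enlargement is the new ingredient, and the tools applied to it are old. Lemma \ref{group} is folklore. Lemma \ref{local} is a simple instance of the $V\cup T$ method in the proof of the Krohn-Rhodes Theorem \cite{KR}. Its closest relative is the local divisor decomposition of Diekert, Kufleitner and Steinberg \cite[Theorem 3.1]{DKS}, who iterate their result in a similar way for full transformation monoids. Passing to the local monoid at a partial identity is also a step in \cite{MRS}. For the lower bound we follow \cite{MRS} and embed a full transformation monoid, whose complexity was found by Rhodes \cite{Rhodes}. Section \ref{full} proves the inequality we need by the method of Rhodes and Tilson \cite{RT}, and may be skipped by a reader who accepts this classical result.

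\section{Krohn-Rhodes Complexity}

This section fixes notation and proves two lemmas that bound complexity from above. Our reference for background is \cite[Chapter 4]{RS}. Semigroups are finite and maps act on the right. In \cite{MRS} maps act on the left, which only interchanges the two assertions of the theorem.

We write $S\prec T$ if $S$ is a quotient of a subsemigroup of $T$. A semigroup is \emph{aperiodic} if its subgroups are trivial or, equivalently, if each element satisfies $s^k=s^{k+1}$ for some $k$. When $T$ acts on the left of $S$ by endomorphisms $s\mapsto{}^ts$, the semidirect product $S\rtimes T$ has multiplication $(s,t)(s',t')=(s\,{}^ts',tt')$. Groups are always taken to act by automorphisms. If $N$ is a monoid and $B$ is a monoid of transformations of a finite set $Z$, then the wreath product $N\wr B=N^Z\rtimes B$ consists of the transformations of $N\times Z$ of the form
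\[
(y,z)\mapsto (y\,\alpha(z),\,zb),\qquad \alpha:Z\to N,\quad b\in B.
\]

The \emph{complexity} $c(S)$ is the least $k$ such that $S\prec A_k\wr H_k\wr\cdots\wr A_1\wr H_1\wr A_0$ for some aperiodic transformation semigroups $A_i$ and permutation groups $H_i$. The \emph{reverse complexity} is $c^*(S)=c(S^{op})$. The following standard facts are formal consequences of the definition and the basic rules for wreath products.

\begin{proposition}[{\cite[Chapter 4]{RS}}]\label{basic}\leavevmode
\begin{itemize}
\item[(i)] If $S\prec T$, then $c(S)\leq c(T)$. A semigroup has complexity $0$ if and only if it is aperiodic, and a group has complexity at most $1$.
\item[(ii)] $c(S\rtimes T)\leq c(S)+c(T)$ and $c(N\wr B)\leq c(N)+c(B)$.
\item[(iii)] If $c(M)\geq 1$, then $M\prec (S\rtimes H)\rtimes A$ for some semigroup $S$ with $c(S)<c(M)$, some group $H$ and some aperiodic semigroup $A$.
\end{itemize}
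\end{proposition}

From now on $\gamma$ denotes either $c$ or $c^*$. The hypotheses of Lemmas \ref{group}, \ref{local} and \ref{drop} are unchanged on passing to the opposite monoid, so we need only prove them for $\gamma=c$. The first lemma removes a group of units.

\begin{lemma}\label{group}
Let $N$ be a submonoid and $G$ a group of units of some monoid, and suppose that $gNg^{-1}=N$ for all $g\in G$. Then $NG=GN$ is a monoid and $\gamma(NG)\leq\gamma(N)+1$.
\end{lemma}

\begin{proof}
Let $G$ act on $N$ by ${}^gs=gsg^{-1}$. Then $(s,g)\mapsto sg$ is a homomorphism from $N\rtimes G$ with image $NG=GN$. Now apply Proposition \ref{basic}.
\end{proof}

The second lemma removes an aperiodic submonoid. Call an idempotent $e$ of a monoid $M$ \emph{faithful} if $M$ acts faithfully on $eM$ by right multiplication and on $Me$ by left multiplication.

\begin{lemma}\label{local}
Let $M=U\cup MeM$, where $U$ is an aperiodic submonoid and $e$ is a faithful idempotent of the monoid $M$. Then $\gamma(M)\leq\gamma(eMe)$.
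\end{lemma}

\begin{proof}
The right multiplications by elements of $U$, together with the constant maps, form an aperiodic monoid $B$ of transformations of $eM$. For $m\in M$ define $\widehat m\in eMe\wr B$, acting on $eMe\times eM$, as follows. If $m\in U$, put
\[
(y,z)\widehat m=(y,\,zm).
\]
Otherwise choose a factorization $m=aeb$ and put
\[
(y,z)\widehat m=(y\cdot zae,\,eb),
\]
noting that $zae\in eMe$. The map $\theta:eMe\times eM\to eM$ given by $\theta(y,z)=yz$ is onto, and in both cases $\theta(q\widehat m)=\theta(q)m$ for all $q$. As $M$ acts faithfully on $eM$, it follows that a product $\widehat m_1\cdots\widehat m_r$ determines $m_1\cdots m_r$. Thus $M$ is a quotient of the semigroup generated by the maps $\widehat m$. Therefore $c(M)\leq c(eMe\wr B)\leq c(eMe)$.
\end{proof}

\section{Monoids of Straight Maps}

We now construct the larger monoids mentioned in the introduction. Fix a nonempty finite set $L$. For $n\geq 1$ let $\Omega_n=L\times\{1,\ldots,n\}$, and call the sets $C_i=L\times\{i\}$ its \emph{columns}. The group $G_n=\Sym(L)\times\Sym(n)$ acts coordinatewise on $\Omega_n$.

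A partial map $f$ of $\Omega_n$ is \emph{straight} if for every $i$ one of the following holds:
\begin{itemize}
\item $|C_if|\leq 1$;
\item there is a $j$ such that $(a,i)f=(a,j)$ for all $a\in L$.
\end{itemize}
In the first case $|C_ifg|\leq 1$ for every $g$, and in the second $fg$ behaves on $C_i$ as $g$ does on $C_j$. Hence the straight maps form a monoid $P_n$. Note that a straight map sends each column into a single column. Put
\[
U_n=\{f\in P_n\mid C_if\subseteq C_i\text{ for all }i\},\qquad
I_n=\{f\in P_n\mid \Omega_nf\text{ misses some column}\},
\]
and let $R_n=U_n\cup I_n$.

\begin{lemma}\label{straight}
Let $n\geq 1$.
\begin{itemize}
\item[(i)] $U_n$ is an aperiodic submonoid and $I_n$ is an ideal of $P_n$. In particular, $R_n$ is a monoid.
\item[(ii)] $G_n$ normalizes $R_n$, and $P_nG_n=R_nG_n$.
\item[(iii)] Let $n\geq 2$ and let $e$ be the partial identity with domain $\Omega_{n-1}$. Then $e$ is a faithful idempotent of $R_n$, $R_n=U_n\cup R_neR_n$ and $eR_ne\cong P_{n-1}$.
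\end{itemize}
\end{lemma}

\begin{proof}
(i) On each column, an element $f$ of the submonoid $U_n$ is the identity or a partial constant map, so $f^2=f^3$. Multiplying by a straight map, on either side, cannot increase the number of columns met by the image. Hence $I_n$ is an ideal.

(ii) Conjugation by $(\sigma,\pi)\in G_n$ turns the rule $(a,i)\mapsto(a,j)$ into $(a\sigma,i\pi)\mapsto(a\sigma,j\pi)$. Since $G_n$ also permutes the columns, it normalizes $P_n$, $U_n$ and $I_n$. If $f\in P_n\setminus I_n$, then the image of $f$ meets all $n$ columns, so there is a permutation $\pi$ with $C_if\subseteq C_{i\pi}$ for all $i$. Then $f(1,\pi)^{-1}\in U_n$. Thus $P_n\subseteq R_nG_n$, and so $P_nG_n=R_nG_n$.

(iii) Clearly $e\in I_n$, and $eR_ne$ consists of the straight maps with domain and image in $\Omega_{n-1}$. These form a copy of $P_{n-1}$. Suppose that the image of $f\in I_n$ misses $C_j$. Let $t=(1,\tau)$, where $\tau$ exchanges $j$ and $n$ (so $t=1$ if $j=n$). Then $ft=fte$, whence $f=(ft)e(et)$ with $ft,et\in I_n$. This gives $R_n=U_n\cup R_neR_n$.

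Finally, let $[p,q]\in I_n$ be the map with domain $\{p\}$ and value $q$, and fix $o\in\Omega_{n-1}$. Then $[o,p]\in eR_n$ and $[q,o]\in R_ne$ for all $p,q\in\Omega_n$, and $[o,p]f[q,o]$ is nonempty exactly when $pf=q$. So $f$ is determined by the products $[o,p]f$, and also by the products $f[q,o]$. Hence $e$ is faithful.
\end{proof}

The upper bound follows at once.

\begin{proposition}\label{upper}
If $n\geq 2$, then $\gamma(P_nG_n)\leq n-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{straight}, we may apply Lemma \ref{group} to $R_nG_n$ and Lemma \ref{local} to $R_n$. For $n\geq 2$ we obtain
\[
\gamma(P_n)\leq\gamma(P_nG_n)=\gamma(R_nG_n)\leq\gamma(R_n)+1\leq\gamma(P_{n-1})+1.
\]
Since $P_1=U_1$ is aperiodic, $\gamma(P_1)=0$, and the result follows by induction.
\end{proof}

\section{Full Transformation Monoids}\label{full}

Let $T_n$ be the monoid of all total maps of $\{1,\ldots,n\}$. In this section we prove the classical lower bound for $\gamma(T_n)$. The lemma is a special case of the argument of Rhodes and Tilson \cite{RT}. It uses the standard fact that, under a surjective homomorphism of finite semigroups, every subgroup is the image of a subgroup. In particular, idempotents lift to idempotents.

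\begin{lemma}\label{drop}
Let $M$ be a monoid generated by its group of units $G$ and a faithful idempotent $e$. Let $E$ be the subsemigroup generated by all idempotents of $M$. If $G$ is nontrivial, then $\gamma(E)<\gamma(M)$.
\end{lemma}

\begin{proof}
Since $c(M)\geq 1$, we can take $S$, $H$ and $A$ as in Proposition \ref{basic}(iii). Let $\varphi$ be a homomorphism from a subsemigroup $Q$ of $(S\rtimes H)\rtimes A$ onto $M$. Lift $G$ to a subgroup $K$ of $Q$ with identity $h$. As $hQh$ maps onto $M$, we can lift $e$ to an idempotent $f\in hQh$. We may now assume that $Q$ is generated by $K$ and $f$.

Let $b$ be the $A$-coordinate of $f$. Since $A$ is aperiodic, all elements of $K$ have the same $A$-coordinate as $h$. From $fh=ff=f$ we conclude that $ba=b$ for all $(t,a)\in Q$. Hence $\psi(t,a)={}^bt$ defines a homomorphism $\psi:Q\to S\rtimes H$. Moreover, every element of $fQ$ has the form $(s,b)$, and
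\[
(s,b)q=(s\,\psi(q),b)\qquad\text{for all }q\in Q.
\]
Thus $\psi(q)$ determines the action of $q$ on $fQ$, and so the action of $\varphi(q)$ on $eM$. By faithfulness it determines $\varphi(q)$. Therefore $M$ is a quotient of $\psi(Q)\subseteq S\rtimes H$.

The idempotents of $M$ lift to idempotents of $\psi(Q)$, and these lie in $S\times\{1\}\cong S$. Hence $E\prec S$ and $c(E)\leq c(S)<c(M)$.
\end{proof}

\begin{proposition}[\cite{Rhodes,RT}]\label{lower}
If $n\geq 2$, then $\gamma(T_n)\geq n-1$.
\end{proposition}

\begin{proof}
The case $n=2$ holds because $T_2$ is not aperiodic. Let $n\geq 3$, and let $e$ send $n$ to $1$ and fix the other points. It is well known that $\Sym(n)$ and $e$ generate $T_n$. The idempotent $e$ is faithful, because $eT_n$ contains all constant maps and $T_ne$ contains all maps into $\{1,2\}$. By Howie's theorem \cite{Howie}, every element of $T_n$ that is not a permutation is a product of idempotents. So $T_{n-1}\cong eT_ne\subseteq E$ in the notation of Lemma \ref{drop}, and that lemma gives $\gamma(T_{n-1})<\gamma(T_n)$.
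\end{proof}

\section{Wilson Monoids of Designs With One Long Block}

We recall the definition of $W(l,d)$ from \cite{MRS}. Let $V$ be the disjoint union of sets $L$ and $D$ with $|L|=l\geq 3$ and $|D|=d\geq 1$. The blocks of the design are $L$ and the 2-subsets of $V$ not contained in $L$. A \emph{subsystem} is a subset of $V$ that contains the block through any two of its points. Thus $X$ is a subsystem if and only if $L\subseteq X$ or $|X\cap L|\leq 1$. The \emph{Wilson monoid} $W(l,d)$ consists of the partial maps $f$ of $V$ such that
\[
Xf^{-w}=Xf^{-1}\cup(V\setminus\Dom(f))
\]
is a subsystem whenever $X$ is.

We need only two properties of these maps. Both are special cases of Wilson's description of morphisms \cite[Proposition 7.1]{Wilson} (see also \cite[Lemma 9.2]{MRS}), and we check them directly.

\begin{lemma}\label{maps}
Let $l\geq 3$ and $d\geq 1$.
\begin{itemize}
\item[(i)] If $f\in W(l,d)$, then $|Lf|\leq 1$ or $f$ restricts to a permutation of $L$.
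\item[(ii)] Every total map of $V$ that is constant on $L$ belongs to $W(l,d)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $|Lf|\geq 2$. Take any distinct $a,b\in L$ and put $X=\{a,b\}f$, so that $a,b\in Xf^{-w}$. If $X$ is a subsystem, then $L\subseteq Xf^{-w}$ and so $Lf\subseteq X$. As sets with at most one point are subsystems, this forces $|X|=2$. Hence $f$ is defined and injective on $L$. Now $|Lf|=l>|X|$, so $X$ is not a subsystem, and both its points must lie in $L$. Thus $f$ permutes $L$.

(ii) Under such a map, every inverse image contains $L$ or is disjoint from $L$.
\end{proof}

The next lemma places $W(l,d)$ between the monoids of the two preceding sections. Its first assertion is the embedding of \cite[Lemma 9.19]{MRS}.

\begin{lemma}\label{sandwich}
Let $l\geq 3$ and $d\geq 1$. Then $T_{d+1}$ embeds in $W(l,d)$, and $W(l,d)$ embeds in $P_{d+1}G_{d+1}$, as semigroups.
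\end{lemma}

\begin{proof}
Fix $a\in L$, and let $r$ send $L$ to $a$ and fix $D$ pointwise. If $t$ is a total map of $\{a\}\cup D$, then $rt\in W(l,d)$ by Lemma \ref{maps}(ii). Since $r$ is the identity on $\{a\}\cup D$, the assignment $t\mapsto rt$ is an injective homomorphism.

For the second embedding, regard $V$ as a subset of $\Omega_{d+1}$ by identifying $L$ with $C_1$ and placing one point of $D$ in each of the other columns. Then $W(l,d)$ becomes a semigroup of partial maps of $\Omega_{d+1}$, undefined outside $V$. Every $f\in W(l,d)$ satisfies $|C_if|\leq 1$ for $i\geq 2$. If also $|C_1f|\leq 1$, then $f$ is straight. Otherwise $f$ induces a permutation $\sigma$ of $L$ by Lemma \ref{maps}(i). Then $f(\sigma,1)^{-1}$ is the identity on $C_1$, and so is straight. In both cases $f\in P_{d+1}G_{d+1}$.
\end{proof}

We can now prove the theorem.

\begin{theorem}[Margolis, Rhodes and Silva]\label{main}
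For all $l\geq 3$ and $d\geq 1$ we have $c(W(l,d))=c^*(W(l,d))=d$.
\end{theorem}

\begin{proof}
For $\gamma=c$ and for $\gamma=c^*$, Proposition \ref{lower}, Lemma \ref{sandwich} and Proposition \ref{upper} give
\[
d\leq\gamma(T_{d+1})\leq\gamma(W(l,d))\leq\gamma(P_{d+1}G_{d+1})\leq d.\qedhere
\]
\end{proof}

\end{document}
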